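\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies of symmetric products of curves in Grassmannians}
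\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line bundle of large degree $d$ on a curve of genus $g$ embeds the $n$-th symmetric product of the curve in a Grassmannian, as a variety of secant planes. The Mukai-type conjecture on adjoint linear series predicts that the resulting Pl\"ucker embedding satisfies property $(N_p)$ when $d\geq 2g+n+p$. We prove that, in this range and for all $n$ and $p$, the first $p$ steps of the resolution over the coordinate ring of the Grassmannian are linear, and that the bound is optimal. This settles the predictions on projective normality and on generation by quadrics, for every curve and in every dimension. We also establish property $(N_p)$ itself for $d\geq (p+3)g+n-1$, which is the conjectured bound for elliptic curves.
\end{abstract}

\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

By classical results of Castelnuovo, Mumford, Fujita and Saint-Donat, a smooth curve of genus $g$ embedded by a complete linear system of degree $d$ is projectively normal if $d\geq 2g+1$, and its ideal is generated by quadrics if $d\geq 2g+2$. Green \cite{Gr1} recognized these as the first two cases of a statement on syzygies: property $(N_p)$ holds whenever $d\geq 2g+1+p$. Following a suggestion of Mukai, one expects that on a smooth projective variety $Y$ of dimension $n$, the bundle $\omega_Y\oo H^{m}\oo H'$ satisfies $(N_p)$ when $H$ is ample, $H'$ is nef and $m\geq n+2+p$, see \cite{EL93} and \cite[Conjecture 1]{NW}. Ein and Lazarsfeld \cite{EL93} proved this for very ample $H$.

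Symmetric products of curves provide a test of this expectation in every dimension. They carry a natural ample divisor which, in positive genus, does not move in a linear system, and for which the bound $n+2+p$ cannot be lowered. The purpose of this paper is to extend the theorems above to symmetric products, with the optimal bound on the degree.

We begin with some notation. Let $C$ be a smooth complex projective curve of genus $g\geq 1$, and let $C_n$ be its $n$-th symmetric product, where $n\geq 1$. Let $L$ be a line bundle of degree $d\geq 2g+n-1$ on $C$ and put $V\coloneqq H^0(C,L)$. Each $D\in C_n$ gives an $n$-dimensional quotient $H^0(D,L_{|D})$ of $V$, so there is a morphism
\[
\varphi\colon C_n\lra \Gr\subseteq \PP\bigl(\bw^n V\bigr)
\]
to the Grassmannian $\Gr$ of such quotients. The \emph{determinant line bundle} $N_L\coloneqq\varphi^*\mc{O}_{\Gr}(1)$ satisfies $H^0(C_n,N_L)=\bw^nV$, see \cite{EL15}. We consider the homomorphisms of graded rings
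\[
S\coloneqq \Sym\bigl(\bw^nV\bigr)\ \lra\ A\coloneqq\bigoplus_{t\geq 0}H^0\bigl(\Gr,\mc{O}_{\Gr}(t)\bigr)\ \lra\ R\coloneqq\bigoplus_{t\geq 0}H^0\bigl(C_n,N_L^{t}\bigr).
\]
Both are bijective in degrees $0$ and $1$, and $A$ is the quotient of $S$ by the Pl\"ucker quadrics. For a graded $A$-module $\Gamma$ we set
\[
t_i^A(\Gamma)\coloneqq\sup\bigl\{t:\Tor_i^A(\Gamma,\C)_t\neq 0\bigr\},
\]
where $\sup\emptyset=-\infty$, and we define $t_i^S$ in the same way. The bundle $N_L$ has \emph{property $(N_p)$} if $t_i^S(R)\leq i+1$ for $0\leq i\leq p$.

Fix $x\in C$, and let $X\coloneqq x+C_{n-1}$ be the corresponding ample divisor on $C_n$. Then $N_L$ is numerically equivalent to $\omega_{C_n}\bigl((d-2g+2)X\bigr)$, and the expectation above takes the following form.

\begin{conjecture}\label{conj}
If $d\geq 2g+n+p$, then $N_L$ has property $(N_p)$.
\end{conjecture}

For $n=1$ this is Green's theorem. The syzygies of $N_L$ for $n\geq 2$ were considered by Sheridan, whose thesis \cite[Chapter 9]{Sh20} proposes a shifting conjecture for these bundles and relates it to the conjecture on adjoint series; see the account in \cite{NW}. In \cite{Sh22} he proves projective normality results for $n=2$. When $g=1$ and $n=2$, the cases $p\leq 1$ also belong to the theory of elliptic ruled surfaces \cite{GP}. For arbitrary $n$, one can apply \cite{EL93} to the polarization of $C_n$ induced by a very ample bundle of degree $g+3$ on $C$, which yields a bound on $d$ of order $(n+p)g$. Recently, Niu and Wei \cite{NW} treated the other natural family of line bundles on $C_n$, namely the bundles $T_L$ obtained by descending $L^{\boxtimes n}$, and proved that $T_L$ has property $(N_p)$ if $n\geq 2$ and $d\geq (n+1)g+p$.

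\subsection{Syzygies in the Grassmannian}
When $n=1$ the rings $S$ and $A$ coincide, so Green's theorem can be generalized over either of them. Our main result does this over $A$.

\begin{theorem}\label{thm:main}
Let $C$ be a smooth curve of genus $g\geq 1$, let $n\geq 1$ and $p\geq 0$, and let $L$ be a line bundle of degree $d\geq 2g+n+p$. Then
\[
t_i^A(R)\leq i+1,\quad\text{for }0\leq i\leq p.
\]
Equivalently, the minimal free resolution of $R$ over $A$ begins with
\[
A(-p-1)^{\oplus b_p}\lra\cdots\lra A(-3)^{\oplus b_2}\lra A(-2)^{\oplus b_1}\lra A\lra R\lra 0.
\]
\end{theorem}

The bound is optimal for every curve and for all $n$ and $p$: in Proposition \ref{prop:sharp} we give a bundle of degree $2g+n+p-1$ for which both this conclusion and property $(N_p)$ fail. Since the ideal of $\Gr$ is generated by quadrics, we obtain the first two cases of Conjecture \ref{conj}.

\begin{corollary}\label{cor:equations}
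If $d\geq 2g+n$, then $N_L$ embeds $C_n$ in $\PP\bigl(\bw^nV\bigr)$ as a projectively normal variety. If $d\geq 2g+n+1$, then its homogeneous ideal is generated by quadrics.
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement involving two line bundles. For $n=1$ and $p=0$, it specializes to Mumford's theorem on multiplication maps \cite[Theorem 6]{Mu70}.

\begin{theorem}\label{thm:module}
Let $L$ and $L'$ be line bundles on $C$ with $\deg L\geq 2g+n+p$ and $\deg L'\geq 2g+n+p-1$. Then the $A$-module $\Gamma\coloneqq\bigoplus_{t\geq 0}H^0\bigl(C_n,N_{L'}\oo N_L^t\bigr)$ satisfies $t_i^A(\Gamma)\leq i$ for $0\leq i\leq p$. In particular, the multiplication map
\[
\bw^nH^0(C,L)\oo\bw^nH^0(C,L')\lra H^0\bigl(C_n,N_L\oo N_{L'}\bigr)
\]
is surjective.
\end{theorem}

\subsection{Syzygies in the Pl\"ucker space}
For $p\geq 2$ we do not know how to pass from $A$ to $S$. One difficulty is that the resolution of $A$ over $S$ is itself not linear: already the Grassmannian of lines in $\PP^4$ fails $(N_3)$. By a different argument, we prove property $(N_p)$ under a stronger hypothesis on the degree.

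\begin{theorem}\label{thm:absolute}
If $d\geq (p+3)g+n-1$, then $N_L$ has property $(N_p)$. In particular, Conjecture \ref{conj} holds for elliptic curves, for all $n$ and $p$.
\end{theorem}

This bound has the conjectured dependence on $n$, but exceeds the conjectured value by $(p+1)(g-1)$. Thus we prove Conjecture \ref{conj} when $p\leq 1$ or $g=1$. We do not prove it when $p\geq 2$, $g\geq 2$ and $n\geq 2$; in that case we reach the optimal bound only over $A$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Let $M$ be the pullback to $C_n$ of the tautological subbundle of $\Gr$, so that its fiber at $D$ is $H^0(C,L(-D))$. The graph of $\varphi$ in $C_n\times\Gr$ is resolved by a Koszul complex, the pullback of Kapranov's resolution of the diagonal \cite{Ka}. Bott's theorem turns the hypercohomology of this complex into a bound on the syzygies of $R$ in terms of the groups $H^j(C_n,\Sch_\lambda M\oo N_L)$. Since $N_L=\det M^\vee$, these groups are controlled by the following vanishing theorem.

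\begin{theorem}\label{thm:vanishing}
Assume $d\geq 2g+n-1$. Let $a\geq 0$ and $m\geq g$, and let $\xi$ be a line bundle on $C$ with $m+\deg\xi\geq g-1$. Then
\[
H^j\bigl(C_n,M^{\oo a}\oo (M^\vee)^{\oo m}\oo T_\xi\bigr)=0,\quad\text{for all }j>a.
\]
\end{theorem}

To prove it, we write $M(X)$ as the pullback of a Picard bundle on the Jacobian $J$. Serre duality and the Fourier--Mukai transform then convert the question into one about the Koszul homology of the $g$ equations defining a fiber product $C_{m'}\times_JC_m$, where $m'=m+\deg\xi$. Martens' inequality shows that this fiber product has at most the expected dimension, on \emph{every} curve, once $m\geq g$ and $m'\geq g-1$. This is the origin of the bound $2g+n+p$.

The study of tensor products of Picard bundles through products of the curve goes back to Kempf \cite{Ke}. The exchange of vanishing statements for codimension estimates under the Fourier--Mukai transform is familiar from generic vanishing theory \cite{PP}.

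\section{Symmetric products and Picard bundles}\label{sec:picard}

We collect the facts on symmetric products that we need, referring to \cite[Chapters VII and VIII]{ACGH}. Throughout, we use that in characteristic zero a Schur power $\Sch_\lambda\mc{E}$ of a vector bundle is a direct summand of $\mc{E}^{\oo|\lambda|}$.

\subsection{Picard bundles}
Let $J\coloneqq\Pic^0(C)$, with principal polarization $\theta$. Let $u\colon C_n\to J$ be the map $D\mapsto\mc{O}_C(D-nx)$, denoted by $\iota$ when $n=1$. We write $\mc{P}$ for the normalized Poincar\'e bundle on $J\times J$, with the sign chosen so that $\mc{P}_C\coloneqq(\iota\times\mathrm{id})^*\mc{P}$ restricts to $\alpha$ on $C\times\{\alpha\}$. We set $\mc{P}_\alpha\coloneqq\mc{P}_{|\{\alpha\}\times J}$. The bundle $\mc{P}$ is additive in each variable and, by \cite[\S 13]{MuAV},
\begin{equation}\label{eq:mumford}
R\pr_{1*}\mc{P}\cong\C_0[-g],
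\end{equation}
where $\C_0$ is the skyscraper sheaf at the origin.

For a line bundle $\xi$ on $C$, the bundle $\xi^{\boxtimes n}$ descends to a line bundle $T_\xi$ on $C_n$. One has
\begin{equation}\label{eq:T}
N_{L\oo\xi}\cong N_L\oo T_\xi\quad\text{and}\quad T_\xi\cong u^*\mc{P}_\alpha\oo\mc{O}_{C_n}\bigl((\deg\xi)X\bigr)\ \text{ for some }\alpha\in J.
\end{equation}

Let $q\colon C\times J\to J$ be the projection; we omit pullbacks under projections from the notation. For $\nu\geq 2g-1$, the sheaf
\[
F_\nu\coloneqq q_*\bigl(\mc{O}_C(\nu x)\oo\mc{P}_C\bigr)
\]
is locally free of rank $\nu-g+1$. The map $u\colon C_\nu\to J$ is the bundle of lines in $F_\nu$, and its tautological bundle $\mc{O}(1)$ is $\mc{O}_{C_\nu}(X)$. Therefore
\begin{equation}\label{eq:pushforward}
Ru_*\mc{O}_{C_\nu}(sX)=\begin{cases}\Sym^sF_\nu^\vee&\text{if }s\geq 0,\\ 0&\text{if }g-\nu\leq s<0.\end{cases}
\end{equation}

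Let now $L$ have degree $d\geq 2g+n-1$, and set
\[
B\coloneqq L(-nx),\qquad P\coloneqq q_*\bigl(B\oo\mc{P}_C^{-1}\bigr),\qquad e\coloneqq d-g-n+1.
\]
Since $\deg B\geq 2g-1$, the sheaf $P$ is locally free of rank $e$ and its formation commutes with base change. The line bundle $\Theta\coloneqq\det P^\vee$ has class $\theta$. By relative duality,
\begin{equation}\label{eq:duals}
Rq_*\bigl(\omega_C\oo B^{-1}\oo\mc{P}_C\bigr)\cong P^\vee[-1],\qquad Rq_*\bigl(\omega_C(-\nu x)\oo\mc{P}_C^{-1}\bigr)\cong F_\nu^\vee[-1].
\end{equation}

If $\mc{D}\subseteq C\times C_n$ is the universal divisor, the seesaw principle gives
\[
\mc{O}(\mc{D})\cong\bigl(\mc{O}_C(nx)\boxtimes\mc{O}_{C_n}(X)\bigr)\oo(\mathrm{id}\times u)^*\mc{P}_C.
\]
As $M$ is the direct image of $L(-\mc{D})$ on $C_n$, we find that
\begin{equation}\label{eq:M}
M\cong u^*P\oo\mc{O}_{C_n}(-X)\quad\text{and}\quad N_L\cong\det M^\vee\cong u^*\Theta\oo\mc{O}_{C_n}(eX).
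\end{equation}
In particular, $N_L$ is ample.

\subsection{Reduction to the Jacobian}
For small $n$ the map $u$ is not a projective bundle. The next lemma allows us to work on $J$ nonetheless.

\begin{lemma}\label{lem:descent}
Let $\mc{G}$ be a vector bundle on $J$, and let $m'\geq g-1$ and $s_0$ be integers. Suppose that
\[
H^j\bigl(J,(F_\nu^\vee)^{\oo s}\oo\mc{G}\bigr)=0\quad\text{whenever }\nu\geq 2g-1,\ \ 0\leq s\leq s_0\ \text{ and }\ j>m'-s.
\]
Then $H^j\bigl(C_\nu,u^*\mc{G}(sX)\bigr)=0$ for all $\nu\geq 1$, $s\leq s_0$ and $j>m'-s$.
\end{lemma}

\begin{proof}
Assume first that $\nu\geq 2g-1$. For $s\geq g-\nu$ the claim follows from \eqref{eq:pushforward} and the hypothesis. For $s\leq g-\nu-1$ we have $j>m'-s\geq\nu=\dim C_\nu$, and there is nothing to prove.

We continue by descending induction on $\nu$. The map $D\mapsto D+x$ identifies $C_\nu$ with the divisor $X\subseteq C_{\nu+1}$. It commutes with the maps to $J$, and it pulls $\mc{O}_{C_{\nu+1}}(X)$ back to $\mc{O}_{C_\nu}(X)$. We obtain an exact sequence
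\[
H^j\bigl(C_{\nu+1},u^*\mc{G}(sX)\bigr)\lra H^j\bigl(C_\nu,u^*\mc{G}(sX)\bigr)\lra H^{j+1}\bigl(C_{\nu+1},u^*\mc{G}((s-1)X)\bigr).
\]
Since $j+1>m'-(s-1)$, both outer terms vanish by induction.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

\subsection{Fiber products of Abel--Jacobi maps}
The geometric input is the following estimate, which needs no generality assumption on $C$.

\begin{lemma}\label{lem:dimension}
Let $m\geq g$, $m'\geq g-1$ and $\alpha\in J$. Then the locus
\[
Z_\alpha\coloneqq\bigl\{(E',E)\in C_{m'}\times C_m:u(E')-u(E)=\alpha\bigr\}
\]
has dimension at most $m+m'-g$.
\end{lemma}

\begin{proof}
We first recall Martens' inequality \cite{Ma}, in the form needed here: the special line bundles $\eta$ of degree $k$ with $h^0(\eta)=r+1\geq 1$ form a family of dimension at most $k-2r$. Indeed, the tangent space to $W^r_k(C)$ at $\eta$ is the annihilator of the image of
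\[
H^0(\eta)\oo H^0(\omega_C\oo\eta^{-1})\lra H^0(\omega_C),
\]
see \cite[Proposition IV.4.2]{ACGH}. Both factors are non-zero and the pairing has no zero divisors, so its image has dimension at least $h^0(\eta)+h^1(\eta)-1=g-k+2r$.

We stratify $Z_\alpha$ according to the values of $r=\dim|E|$ and $r'=\dim|E'|$. Note that each of the divisors $E$ and $E'$ determines the class of the other. If $E$ is non-special, then $r=m-g$, and projecting to $C_{m'}$ shows that the stratum has dimension at most $m'+m-g$. The same argument applies if $E'$ is non-special. If both are special, the dimension of the stratum is at most
\[
\min\{m-2r,\,m'-2r'\}+r+r'\leq\frac{m+m'}{2}\leq m+m'-g+\frac12,
\]
because $m+m'\geq 2g-1$. As the dimension is an integer, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}
Set $m'\coloneqq m+\deg\xi\geq g-1$. By \eqref{eq:T} and \eqref{eq:M}, there is $\alpha\in J$ such that
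\[
M^{\oo a}\oo(M^\vee)^{\oo m}\oo T_\xi\cong u^*\mc{G}\bigl((m'-a)X\bigr),\quad\text{where }\ \mc{G}\coloneqq P^{\oo a}\oo(P^\vee)^{\oo m}\oo\mc{P}_\alpha.
\]
It is therefore enough to check the hypothesis of Lemma \ref{lem:descent} with $s_0=m'-a$. Fix $\nu\geq 2g-1$ and $0\leq s\leq m'-a$. By Serre duality on $J$, we must show that
\begin{equation}\label{eq:goal}
H^{g-j}(J,\mc{H})=0\ \text{ for }j>m'-s,\quad\text{where }\ \mc{H}\coloneqq F_\nu^{\oo s}\oo(P^\vee)^{\oo a}\oo P^{\oo m}\oo\mc{P}_{-\alpha}.
\end{equation}

On $Y\coloneqq C^s\times C^a\times C^m$ we consider the line bundle
\[
\mc{L}\coloneqq\mc{O}_C(\nu x)^{\boxtimes s}\boxtimes\bigl(\omega_C\oo B^{-1}\bigr)^{\boxtimes a}\boxtimes B^{\boxtimes m},
\]
together with the morphism
\[
f\colon Y\lra J,\qquad f(y_1,\dots,y_{s+a},z_1,\dots,z_m)\coloneqq\sum_{i=1}^{s+a}\iota(y_i)-\sum_{k=1}^m\iota(z_k)-\alpha.
\]
We compute the cohomology of $\mc{L}\oo(f\times\mathrm{id})^*\mc{P}$ on $Y\times J$ using each of the two projections. By the additivity of $\mc{P}$, the K\"unneth formula and \eqref{eq:duals}, its derived direct image on $J$ is $\mc{H}[-a]$. By \eqref{eq:mumford} and base change, which applies since $\pr_1\colon J\times J\to J$ is flat, its derived direct image on $Y$ is $\mc{L}\oo Lf^*\C_0[-g]$. It follows that
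\begin{equation}\label{eq:two-projections}
H^{g-j}(J,\mc{H})\cong\mathbb{H}^{a-j}\bigl(Y,\mc{L}\oo Lf^*\C_0\bigr).
\end{equation}

Let $Z\coloneqq f^{-1}(0)$. If $Z$ is empty, both sides of \eqref{eq:two-projections} vanish. Otherwise, since $s+a\leq m'$, the assignment
\[
(y,z)\longmapsto\Bigl(\sum y_i+(m'-s-a)x,\ \sum z_k\Bigr)
\]
defines a map $Z\to Z_\alpha$ with finite fibers. Lemma \ref{lem:dimension} gives $\dim Z\leq m+m'-g$, that is,
\[
g-\codim(Z,Y)\leq m'-s-a.
\]
Near $Z$, the complex $Lf^*\C_0$ is represented by the Koszul complex on $g$ functions cutting out $Z$, namely the pullbacks of a regular system of parameters at $0\in J$. As $Y$ is smooth, the $i$-th homology of this Koszul complex vanishes for $i>g-\codim(Z,Y)$, by depth sensitivity \cite[Theorem 1.6.17]{BH}. Thus $\mc{L}\oo Lf^*\C_0$ has no cohomology sheaves, and hence no hypercohomology, in degrees smaller than $a+s-m'$. If $j>m'-s$, then $a-j<a+s-m'$, so \eqref{eq:goal} follows from \eqref{eq:two-projections}. \qed

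\section{Koszul complexes on the Grassmannian}\label{sec:grassmannian}

In this section $V$ is any vector space of dimension $n+e$, with $n,e\geq 1$. On the Grassmannian $\Gr$ of $n$-dimensional quotients of $V$ we have the tautological sequence
\begin{equation}\label{eq:tautological}
0\lra\mc{U}\lra V\oo\mc{O}_{\Gr}\lra\mc{Q}\lra 0.
\end{equation}
Given a morphism $\psi\colon Y\to\Gr$ and a vector bundle $\mc{F}$ on $Y$, we write $\mc{F}(t)\coloneqq\mc{F}\oo\psi^*\mc{O}_{\Gr}(t)$ and consider the graded $A$-module
\[
\Gamma(\mc{F})\coloneqq\bigoplus_{t\geq 0}H^0\bigl(Y,\mc{F}(t)\bigr).
\]

\subsection{Consequences of Bott's theorem}
Let $\beta\in\Z^n$ and $\mu\in\Z^e$ be non-increasing sequences, and let $\gamma=(\beta,\mu)$ be their concatenation. We need two cases of Bott's theorem \cite[Corollary 4.1.9]{We}. If $\gamma$ is non-increasing, then $\Sch_\beta\mc{Q}\oo\Sch_\mu\mc{U}$ has no higher cohomology. If $\gamma_i-i=\gamma_k-k$ for some $i\neq k$, then it has no cohomology at all.

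From now on $\lambda$ denotes a partition with $\lambda_1\leq n$ and with $\ell(\lambda)\leq e$ non-zero parts. We write $\lambda'$ for its conjugate and set $\mc{E}_\lambda\coloneqq\Sch_{\lambda'}(\mc{Q}^\vee)$.

\begin{lemma}\label{lem:bott1}
One has $H^j\bigl(\Gr,\mc{E}_\lambda(t)\bigr)=0$ for $j>0$ and $t\geq 0$. Moreover, there is a partition $\beta$ with at most $n$ parts such that $\Gamma(\mc{E}_\lambda)\cong\Gamma(\Sch_\beta\mc{Q})\bigl(-\ell(\lambda)\bigr)$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(\lambda)=\lambda'_1$. The bundle $\mc{E}_\lambda(t)$ is the Schur power of $\mc{Q}$ of weight $(t-\lambda'_n,\dots,t-\lambda'_1)$. For $t\geq\ell$ this weight is a partition, so there is no higher cohomology; we let $\beta$ be its value at $t=\ell$. For $0\leq t<\ell$, the index $k=n+\ell-t$ satisfies $n<k\leq n+e$ and $\gamma_n-n=\gamma_k-k$, so all cohomology vanishes.
\end{proof}

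\begin{lemma}\label{lem:bott2}
If $\beta$ is a partition with at most $n$ parts, then $H^j\bigl(\Gr,\Sch_\lambda\mc{U}\oo\Sch_\beta\mc{Q}\bigr)=0$ for $j>|\lambda|-\ell(\lambda)$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(\lambda)$. By Pieri's rule, $\Sch_\lambda\mc{U}$ is a direct summand of $\mc{U}^{\oo(|\lambda|-\ell)}\oo\bw^\ell\mc{U}$. It suffices to show that
\[
H^j\bigl(\Gr,\mc{U}^{\oo a}\oo\bw^\ell\mc{U}\oo\Sch_\beta\mc{Q}\bigr)=0\quad\text{for all partitions }\beta\text{ and all }j>a.
\]
Let $a=0$. If $\ell=0$ or $\beta_n\geq 1$, then $\gamma$ is non-increasing, and otherwise $\gamma_n-n=\gamma_{n+1}-(n+1)$. The general case follows by induction on $a$ from \eqref{eq:tautological}, since $\mc{Q}\oo\Sch_\beta\mc{Q}$ is a direct sum of Schur powers of $\mc{Q}$ indexed by partitions.
\end{proof}

\subsection{Bounding syzygies over the Pl\"ucker ring}
The next statement comes from Kapranov's resolution \cite{Ka}. For a related notion of regularity on Grassmannians, see \cite{Ch}.

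\begin{proposition}\label{prop:criterion}
Let $Y$ be a smooth projective variety and $\psi\colon Y\to\Gr$ a morphism. Let $\mc{F}$ be a vector bundle on $Y$ with $H^j\bigl(Y,\mc{F}(t)\bigr)=0$ for all $j>0$ and $t\geq 0$. Then, for every $i$,
\[
t_i^A\bigl(\Gamma(\mc{F})\bigr)\leq\max\Bigl\{t^A_{i-|\lambda|+j}\bigl(\Gamma(\mc{E}_\lambda)\bigr):H^j\bigl(Y,\mc{F}\oo\psi^*\Sch_\lambda\mc{U}\bigr)\neq 0\Bigr\}.
\]
\end{proposition}

\begin{proof}
On $Y\times\Gr$, the composition $\psi^*\mc{U}\boxtimes\mc{O}\to V\oo\mc{O}\to\mc{O}\boxtimes\mc{Q}$ is a section of a vector bundle of rank $ne=\dim\Gr$. Its zero scheme is the graph of $\psi$, so its Koszul complex resolves the structure sheaf of the graph. Tensoring with $\mc{F}$ and using Cauchy's formula, we obtain a complex $\mc{K}^\bullet$ with terms
\[
\mc{K}^{-k}=\bigoplus_{|\lambda|=k}\bigl(\mc{F}\oo\psi^*\Sch_\lambda\mc{U}\bigr)\boxtimes\mc{E}_\lambda.
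\]
Twist it by the pullback of $\mc{O}_{\Gr}(t)$ from the second factor, take \v{C}ech complexes for a fixed finite affine cover, and sum over $t\geq 0$. The result is a bounded double complex of graded $A$-modules. By the assumption on $\mc{F}$, the only cohomology of its total complex is $\Gamma(\mc{F})$, in degree $0$. By the K\"unneth formula and Lemma \ref{lem:bott1}, the $j$-th cohomology of the column indexed by $-k$ is the $A$-module
\[
E_1^{-k,j}=\bigoplus_{|\lambda|=k}H^j\bigl(Y,\mc{F}\oo\psi^*\Sch_\lambda\mc{U}\bigr)\oo_{\C}\Gamma(\mc{E}_\lambda).
\]
Hence, in the derived category of graded $A$-modules, $\Gamma(\mc{F})$ is a finite iterated extension of the objects $E_1^{-k,j}[k-j]$. After applying $-\oo^L_A\C$, we see that $\Tor_i^A\bigl(\Gamma(\mc{F}),\C\bigr)_t$ can be non-zero only if one of the groups $\Tor^A_{i-k+j}\bigl(E_1^{-k,j},\C\bigr)_t$ is non-zero.
\end{proof}

The following consequence is known, as part of the Koszul property of flag varieties \cite{IM}. We include the short proof.

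\begin{corollary}\label{cor:linear}
For all $\lambda$ and $i$, one has $t_i^A\bigl(\Gamma(\mc{E}_\lambda)\bigr)\leq i+\ell(\lambda)$ and $t_i^A(\C)\leq i$.
\end{corollary}

\begin{proof}
We show by induction on $i$ that $t_i^A\bigl(\Gamma(\Sch_\beta\mc{Q})\bigr)\leq i$ for every partition $\beta$, the case $i<0$ being trivial. Apply Proposition \ref{prop:criterion} to $\psi=\mathrm{id}$ and $\mc{F}=\Sch_\beta\mc{Q}$. The empty partition occurs only with $j=0$, and contributes $t_i^A(A)\leq i$. If a pair $(\lambda,j)$ with $\lambda\neq\emptyset$ occurs, then $k\coloneqq|\lambda|-j\geq\ell(\lambda)\geq 1$ by Lemma \ref{lem:bott2}. By Lemma \ref{lem:bott1} and the induction hypothesis, this pair contributes at most $i-k+\ell(\lambda)\leq i$.

The first assertion now follows from Lemma \ref{lem:bott1}. The second follows because the maximal ideal of $A$ equals $\Gamma(\det\mc{Q})(-1)$.
\end{proof}

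\section{Proof of the main theorem}\label{sec:main}

We return to the setting of the Introduction, so that $\varphi^*\mc{U}=M$ has rank $e=d-g-n+1$.

\begin{proof}[Proof of Theorem \ref{thm:module}]
Put $\xi\coloneqq L'\oo L^{-1}$, so that $N_{L'}\cong\det M^\vee\oo T_\xi$. The assumptions on the degrees read
\begin{equation}\label{eq:degrees}
e\geq g+p+1\quad\text{and}\quad e+\deg\xi\geq g+p.
\end{equation}
For $t\geq 0$, the bundle $N_{L'}\oo N_L^t$ is a direct summand of $(M^\vee)^{\oo e(t+1)}\oo T_\xi$, so it has no higher cohomology by Theorem \ref{thm:vanishing}. Thus Proposition \ref{prop:criterion} applies to $\psi=\varphi$ and $\mc{F}=N_{L'}$.

Given $\lambda$, set $h\coloneqq\min\{\ell(\lambda),p+1\}$. By Pieri's rule, $\Sch_\lambda M\oo N_{L'}$ is a direct summand of
\[
M^{\oo(|\lambda|-h)}\oo\bw^hM\oo N_{L'}\cong M^{\oo(|\lambda|-h)}\oo\bw^{e-h}M^\vee\oo T_\xi.
\]
By \eqref{eq:degrees}, the integer $m\coloneqq e-h$ satisfies $m\geq g$ and $m+\deg\xi\geq g-1$. Theorem \ref{thm:vanishing} then gives the implication
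\begin{equation}\label{eq:implication}
H^j\bigl(C_n,\Sch_\lambda M\oo N_{L'}\bigr)\neq 0\ \Longrightarrow\ |\lambda|-j\geq\min\{\ell(\lambda),p+1\}.
\end{equation}

Now fix $i\leq p$. Let $(\lambda,j)$ be a pair occurring in Proposition \ref{prop:criterion}, and put $k\coloneqq|\lambda|-j$. If $k>i$, the pair contributes $-\infty$. If $k\leq i$, then $k\leq p$, and \eqref{eq:implication} forces $k\geq\ell(\lambda)$. By Corollary \ref{cor:linear}, the pair contributes
\[
t^A_{i-k}\bigl(\Gamma(\mc{E}_\lambda)\bigr)\leq i-k+\ell(\lambda)\leq i.
\]
We conclude that $t_i^A\bigl(\Gamma(N_{L'})\bigr)\leq i$. For $i=0$ this says that $\Gamma(N_{L'})$ is generated in degree $0$, which gives the surjectivity of the multiplication map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:equations}]
There is an exact sequence of graded $A$-modules
\[
0\lra\Gamma(N_L)(-1)\lra R\lra\C\lra 0.
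\]
For $i\leq p$, the first term has $t_i^A\leq i+1$ by Theorem \ref{thm:module} with $L'=L$, and the last term has $t_i^A\leq i$ by Corollary \ref{cor:linear}. Hence $t_i^A(R)\leq i+1$.

The map $A\to R$ is bijective in degrees $0$ and $1$. The case $i=0$ therefore shows that it is surjective, and its kernel contains no linear forms. This gives the stated shape of the minimal resolution. Since $N_L$ is ample and $S\to R$ is surjective, $\varphi$ is a projectively normal embedding. If $p\geq 1$, the kernels of $S\to A$ and $A\to R$ are both generated by quadrics, and so is the kernel of their composition.
\end{proof}

\subsection{Optimality of the bound}
As in the case of curves, the obstruction in the boundary degree is a $(p+2)$-secant $p$-plane. We use the restriction argument of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, which works equally well over $A$.

\begin{proposition}\label{prop:sharp}
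Let $D$ be a reduced divisor of degree $n+p+1$ on $C$ and let $L=\omega_C(D)$, so that $d=2g+n+p-1$. Then $N_L$ does not have property $(N_p)$, and $t_i^A(R)>i+1$ for some $i\leq p$.
\end{proposition}

\begin{proof}
Write $D=D'+x_1+\cdots+x_{p+2}$, with $\deg D'=n-1$. The subspaces $H^0(L(-D))\subseteq H^0(L(-D'))$ of $V$ have dimensions $g$ and $g+p+1$, while $e=g+p$. The quotients of $V$ whose kernel lies between these two subspaces form a linear space $\Lambda\cong\PP^p$ contained in $\Gr$. It contains the points $\varphi(D'+x_k)$ for $k=1,\dots,p+2$. The set $\varphi^{-1}(\Lambda)$ is finite, since its members are contained in the divisor of any fixed non-zero section in $H^0(L(-D))\subseteq V$.

Let $A'$ be either $S$ or $A$, and suppose that $t_i^{A'}(R)\leq i+1$ for all $i\leq p$. Then $A'\to R$ is surjective, so $\varphi$ is an embedding, and $Z\coloneqq\Lambda\cap\varphi(C_n)$ is a finite scheme of length at least $p+2$. Sheafify the minimal free resolution of the kernel of $A'\to R$ and restrict it to $\Lambda$. We obtain a complex
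\[
\cdots\lra\mc{F}_1\lra\mc{F}_0\lra\mc{I}_{Z/\Lambda}\lra 0,
\]
which is exact away from $Z$ and in which $\mc{F}_0\to\mc{I}_{Z/\Lambda}$ is surjective. For $i\leq p-1$, the bundle $\mc{F}_i$ is a direct sum of copies of $\mc{O}_\Lambda(-i-2)$. As $\dim\Lambda=p$, it follows that $H^{i+1}\bigl(\Lambda,\mc{F}_i(1)\bigr)=0$ for all $i\geq 0$. The homology sheaves of the complex have finite support, so we conclude that $H^1\bigl(\Lambda,\mc{I}_{Z/\Lambda}(1)\bigr)=0$. This is impossible, since $h^0\bigl(\Lambda,\mc{O}_\Lambda(1)\bigr)=p+1$.
\end{proof}

\section{Property $(N_p)$ in the Pl\"ucker space}\label{sec:absolute}

We keep the notation of Section \ref{sec:picard}. For a vector bundle $\mc{G}$ on $J$, let $\amp(\mc{G})$ be the largest $j$ such that $H^j(J,\mc{G}\oo\mc{P}_\alpha)\neq 0$ for some $\alpha\in J$.

\begin{lemma}\label{lem:amplitude}
For every vector bundle $\mc{G}$ on $J$ and every $\nu\geq 2g-1$, one has
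\[
\amp(\mc{G}\oo P)\leq\amp(\mc{G})+1,\qquad\amp(\mc{G}\oo P^\vee)\leq\amp(\mc{G}),\qquad\amp(\mc{G}\oo F_\nu^\vee)\leq\amp(\mc{G}).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a line bundle on $C$. On the fibers of $C\times J\to C$, the bundle $\bigl(\eta\boxtimes(\mc{G}\oo\mc{P}_\alpha)\bigr)\oo\mc{P}_C^{\pm1}$ has no cohomology in degrees above $\amp(\mc{G})$. Hence it has no cohomology on $C\times J$ in degrees above $\amp(\mc{G})+1$. For suitable choices of $\eta$ and of the sign, its derived direct image on $J$ is the tensor product of $\mc{G}\oo\mc{P}_\alpha$ with $P$, with $P^\vee[-1]$, or with $F_\nu^\vee[-1]$, see \eqref{eq:duals}.
\end{proof}

\begin{lemma}\label{lem:kodaira}
If $c\geq 1$ and $\deg B\geq(c+2)g-1$, then $\amp\bigl(P^{\oo c}\oo\Theta^t\bigr)\leq 0$ for all $t\geq 1$.
\end{lemma}

\begin{proof}
Since $\Theta$ is a direct summand of $(P^\vee)^{\oo e}$, Lemma \ref{lem:amplitude} reduces us to the case $t=1$. Fix $\alpha\in J$. The Fourier--Mukai transform $\widehat\Theta\coloneqq R\pr_{1*}\bigl(\mc{P}\oo\pr_2^*(\Theta\oo\mc{P}_\alpha)\bigr)$ is a line bundle of class $-\theta$, see \cite[Proposition 3.11]{Muk}. Define $\sigma\colon C^c\to J$ by $\sigma(y)\coloneqq-\sum\iota(y_i)$. Pushing the bundle $\bigl(B^{\boxtimes c}\boxtimes(\Theta\oo\mc{P}_\alpha)\bigr)\oo(\sigma\times\mathrm{id})^*\mc{P}$ to the two factors of $C^c\times J$, we obtain
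\begin{equation}\label{eq:product}
H^j\bigl(J,P^{\oo c}\oo\Theta\oo\mc{P}_\alpha\bigr)\cong H^j\bigl(C^c,B^{\boxtimes c}\oo\sigma^*\widehat\Theta\bigr).
\end{equation}

Let $f_i$ be the class of a fiber of the $i$-th projection of $C^c$, and define $\delta_{ik}\colon C^c\to J$ by $\delta_{ik}(y)\coloneqq\iota(y_i)-\iota(y_k)$. By the theorem of the cube, the pullback of $\theta$ depends quadratically on the map to $J$. As $\deg\iota^*\theta=g$, this gives the numerical equivalence
\[
\sigma^*\theta+\sum_{i<k}\delta_{ik}^*\theta\equiv cg\sum_{i=1}^cf_i.
\]
Consequently, the class of $B^{\boxtimes c}\oo\sigma^*\widehat\Theta\oo\omega_{C^c}^{-1}$ equals
\[
\bigl(\deg B-2g+2-cg\bigr)\sum_{i=1}^cf_i+\sum_{i<k}\delta_{ik}^*\theta.
\]
This is the sum of an ample class and a nef class. By Kodaira vanishing, the groups \eqref{eq:product} are zero for $j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
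The hypothesis says that $\deg B\geq(p+3)g-1$, and it implies $e\geq(p+2)g\geq g+p+1$. Let $\mc{M}$ be the kernel of the evaluation map $\bw^nV\oo\mc{O}_{C_n}\to N_L$. The Koszul complex shows that $\Tor_i^S(R,\C)_{i+t+1}$ injects into $H^1\bigl(C_n,\bw^{i+1}\mc{M}\oo N_L^t\bigr)$, see \cite[\S 1]{EL93}. It therefore suffices to prove that
\begin{equation}\label{eq:kernel}
H^1\bigl(C_n,\mc{M}^{\oo c}\oo N_L^t\bigr)=0,\quad\text{for }1\leq c\leq p+1\text{ and }t\geq 1.
\end{equation}

The $n$-th exterior power of the pullback of \eqref{eq:tautological} gives a resolution
\[
0\lra\Sym^nM\lra\cdots\lra\Sym^2M\oo\bw^{n-2}V\lra M\oo\bw^{n-1}V\lra\mc{M}\lra 0.
\]
Its $c$-th tensor power is a resolution of $\mc{M}^{\oo c}$, whose term in homological degree $k$ is a direct sum of direct summands of $M^{\oo(c+k)}$. Thus \eqref{eq:kernel} follows once we show that
\begin{equation}\label{eq:last}
H^{k+1}\bigl(C_n,M^{\oo(c+k)}\oo N_L^t\bigr)=0,\quad\text{for all }k\geq 0.
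\end{equation}

Set $\mc{G}\coloneqq P^{\oo(c+k)}\oo\Theta^t$ and $m'\coloneqq te-c\geq g$. By \eqref{eq:M}, the bundle in \eqref{eq:last} is $u^*\mc{G}\bigl((m'-k)X\bigr)$. Lemmas \ref{lem:kodaira} and \ref{lem:amplitude} give $\amp\bigl((F_\nu^\vee)^{\oo s}\oo\mc{G}\bigr)\leq k$ for all $s\geq 0$ and $\nu\geq 2g-1$. Since $m'-s\geq k$ whenever $s\leq m'-k$, the hypothesis of Lemma \ref{lem:descent} holds with $s_0=m'-k$. Its conclusion for $\nu=n$ and $s=s_0$ gives \eqref{eq:last}.

Finally, for $g=1$ one has $(p+3)g+n-1=2g+n+p$, which is the bound in Conjecture \ref{conj}.
\end{proof}

\end{document}
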